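\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large\bf Lower bounds with the L\'evy exponent for the heat peak of one-dimensional hard-point systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} According to nonlinear fluctuating hydrodynamics and molecular dynamics, the heat peak of a generic hard-point system follows a $\frac53$-L\'evy law. We prove one-sided versions of this prediction for the deterministic dynamics. For the hard-point gas with alternating masses, at every mass ratio and without any hypothesis, the absolute weight in the tail of the heat peak cannot decay faster than the L\'evy law prescribes. For hard-point systems in general, sound peaks with dynamical exponent $z$ force a heat tail with index at most $1+1/z$, and the mode-coupling formula for its coefficient holds as an inequality, up to a pure number. We also obtain side peaks at the sound fronts, and show that in a weighted norm the sound peak cannot approach the KPZ shape faster than $t^{-1/9}$.

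\section{Introduction}

In one dimension the equilibrium time correlations of a fluid consist of a heat peak and two sound peaks, which generically broaden faster than diffusively. Nonlinear fluctuating hydrodynamics predicts their shapes \cite{vB12,MS13,Sp14}. Mendl and Spohn \cite{MS14} tested the theory on three hard-point systems. For a fluid with shoulder potential and for the hard-point gas with alternating masses they found KPZ sound peaks and a $\frac53$-L\'evy heat peak. For a square-well chain at zero pressure they found diffusive sound peaks and a $\frac32$-L\'evy heat peak. They also saw slowly drifting coefficients, and bumps in the heat correlation at the location of the sound peaks.

The L\'evy indices come from the mode-coupling rule $z_{\rm heat}=1+1/z_{\rm sound}$. The closest approach to a derivation from the mechanical dynamics is due to Doyon \cite{Do22}. He obtains the rule as an inequality, assuming scaling forms and the clustering of dynamical three-point functions on the superdiffusive scale. This clustering is unproved, and the method does not bound the coefficients.

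We prove the inequality, with its coefficient, from a hypothesis on the two-point function of the sound mode alone. For the hard-point gas we remove this hypothesis too and arrive at the index $\frac53$ unconditionally. No ergodicity is assumed and no noise is added. Our statements are lower bounds on tails. We do not prove convergence to a scaling function.

Section 2 introduces the models and Section 3 states the results. The proofs are in Section 4, with two technical steps deferred to the appendices. Section 5 compares with earlier work.

\section{Hard-point systems}

\paragraph{Models.} Particle $j\in\mathbb Z$ has position $q_j$, momentum $p_j$, mass $m_j$, and velocity $v_j=p_j/m_j$. The masses have period $2$ and mean $\bar m$. Bond $j$ has stretch $r_j=q_{j+1}-q_j$ and potential energy $V(r_j)$. The three models are:
\begin{itemize}
\item \emph{shoulder potential}: $V=1$ on $(\frac12,1)$ and $V=0$ on $[1,\infty)$;
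\item \emph{hard-point gas}: $V=0$ on $(0,\infty)$;
\item \emph{square well}: $V=0$ on $(0,1)$.
\end{itemize}
Elsewhere $V=\infty$. We call the discontinuities of $V$ walls. The motion is free until a stretch reaches a wall. Then the two particles collide, conserving momentum and energy.

Set $e_j=p_j^2/2m_j+V(r_j)$. The Gibbs measures are products with site weights $\exp[-\beta(e_j+Pr_j-\mathsf u p_j)]$, where $P>0$ in the first two models. We fix $\beta,P$, set $\mathsf u=0$, and denote the average by $\langle\cdot\rangle$ and the $L^2$-norm by $\|\cdot\|$.

\paragraph{Conserved fields.} The fields $\vec g(j)=(r_j,p_j,e_j)$ satisfy
\begin{equation}
\vec g(j,t)-\vec g(j,0)=\vec{\mathcal I}(j,t)-\vec{\mathcal I}(j+1,t).
\end{equation}
The first component of $\vec{\mathcal I}(j,t)$ is $-\int_0^tv_j$. The other two are the momentum and kinetic energy which particle $j$ receives from bond $j-1$ during $[0,t]$. Appendix A proves the following facts.

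\begin{lemma}\label{local}
In each Gibbs measure the dynamics on large rings converges almost surely to a dynamics on $\mathbb Z$, stationary under time shifts and even lattice shifts. Moreover:

(a) For bounded $t$, $\vec{\mathcal I}(j,t)$ is approximated in every $L^p$, $p<\infty$, by bounded functions of the initial data at the sites $|i-j|\le M+1$, with an error decaying faster than any power of $M$. The approximants do not depend on the Gibbs parameters, and the error is locally uniform in them.

(b) The mean of $\vec{\mathcal I}(j,t)$ is $t$ times the Euler current $(-\mathsf u,P,\mathsf uP)$.
\end{lemma}

By (a), correlations at bounded times decay faster than any power of the distance. In particular, for $t\le1$ and each component,
\begin{equation}\label{clust}
\Big\|\sum_ja_j\big(\mathcal I(j,t)-\langle\mathcal I(j,t)\rangle\big)\Big\|^2\le \mathrm{const}\sum_ja_j^2 .
\end{equation}

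\paragraph{Normal modes.} As in \cite{MS14}, let $\vec\varphi(j)=R(\vec g(j)-\langle\vec g\rangle)$, with components $\alpha=-1,0,1$. The covariance matrix of $\vec\varphi(j)$, averaged over even and odd $j$, is the identity. In these coordinates the Euler currents are, up to constants,
\begin{equation}\label{euler}
c_\alpha\varphi_\alpha+\sum_{\gamma,\gamma'}G^\alpha_{\gamma\gamma'}\varphi_\gamma\varphi_{\gamma'}+O(|\vec\varphi|^3),\qquad c_\alpha=\alpha c,
\end{equation}
where $c>0$ is the sound speed.

The heat mode $\varphi_0$ is the centered variable $e_j+Pr_j$, divided by its standard deviation $\sigma$. Its Euler current is $\mathsf u\,\delta P/\sigma$, with $\delta P$ the change in pressure. In a sound wave, to first order, $\mathsf u=\varphi_1/\sqrt{2\beta\bar m}$ and $\delta P=c\bar m\mathsf u$. Hence in every model
\begin{equation}\label{G0}
G^0_{11}=c/(2\beta\sigma)\neq0 .
\end{equation}
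For the hard-point gas the mean stretch is $\ell=1/\beta P$, and $c^2=3/(\beta\bar m\ell^2)$. With $\pi_j=p_j/(\bar m\ell c)$, Appendix B of \cite{MS14} gives
\begin{equation}\label{hp}
\varphi_0=\sqrt{\tfrac23}\,\big(\beta e_j+r_j/\ell-\tfrac32\big),\qquad
\varphi_1-\varphi_0=\sqrt{\tfrac32}\,\big(\pi_j-r_j/\ell+1\big),
\end{equation}
and $G^0_{11}=-G^1_{-1-1}=c/\sqrt6$.

To remove the oscillation of period $2$ we set $\phi_\alpha(j)=\frac12(\varphi_\alpha(j)+\varphi_\alpha(j+1))$ and study
\begin{equation}
S_\alpha(j,t)=\tfrac12\sum_{i=0,1}\langle\phi_\alpha(i+j,t)\,\phi_\alpha(i,0)\rangle,\qquad t=0,1,2,\dots
\end{equation}
This is the smoothed diagonal correlation used in \cite{MS14}. Time reversal gives $S_{-1}(j,t)=S_1(-j,t)$.

\section{Bounds on the peaks}

The weight which mode $\alpha$ has at distance $y$ or more from its center is measured by
\begin{equation}
W_\alpha(y,t)=\sum_j\min\big\{1,(j-c_\alpha t)^2/y^2\big\}\,|S_\alpha(j,t)| .
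\end{equation}
For $1<z\le2$ define the coefficients
\begin{equation}
\begin{split}
\Lambda_\alpha(z)&=\limsup_{t\to\infty}\,t^{-1}\sup_{y>0}y^zW_\alpha(y,t),\\
\Lambda^*_\alpha(z)&=\limsup_{t\to\infty}\,t^{-1}\sup_{y\ge ct}y^zW_\alpha(y,t).
\end{split}
\end{equation}
Clearly
\begin{equation}\label{mom}
\Lambda^*_\alpha(z)\le\Lambda_\alpha(z)\le\limsup_{t\to\infty}\,t^{-1}\sum_j|j-c_\alpha t|^z|S_\alpha(j,t)| .
\end{equation}
For a peak of width $(\lambda t)^{1/z}$ with KPZ ($z=\frac32$), Gaussian ($z=2$), or $z$-L\'evy shape, $\Lambda(z)$ is $\lambda$ times a positive pure number. For a L\'evy peak the same holds for $\Lambda^*(z)$, also when the peak is cut off at $\pm ct$.

\medskip\noindent\emph{Coupling between two modes.} The first result says that a narrow peak leaves a trace in every other mode whose current it drives.

\begin{theorem}\label{thm1}
Consider any of the three models. Let $\alpha\ne\gamma$, $d=c_\gamma-c_\alpha$, and $G=G^\alpha_{\gamma\gamma}\neq0$. Suppose that $\Lambda_\gamma(z)<\lambda<\infty$ for some $1<z\le2$, and set $z'=1+1/z$. Then
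\begin{equation}\label{amp}
\Lambda^*_\alpha(z')\ \ge\ b_z\,(G/d)^2\,c^{z'}\lambda^{-1/z},
\end{equation}
where $b_z>0$ depends only on $z$. If $\Lambda^*_\alpha(z')$ is finite, there is a $K<\infty$ such that every interval $[t_0,Kt_0]$ with $t_0$ large contains a time $t$ with
\begin{equation}\label{bump}
\sum_{|j-c_\gamma t|\le Kt^{1/z}}|S_\alpha(j,t)|\ \ge\ b_z\,(G/d)^2(\lambda t)^{-1/z}.
\end{equation}
\end{theorem}

By \eqref{G0} the theorem applies to $\alpha=0$, $\gamma=1$. For sound peaks of at most KPZ width, respectively diffusive width, it yields
\begin{equation}
\begin{split}
\Lambda_0^*(\tfrac53)&\ge b_{3/2}\,c^{-1/3}\Lambda_1(\tfrac32)^{-2/3}(G^0_{11})^2,\\
\Lambda_0^*(\tfrac32)&\ge b_{2}\,c^{-1/2}\Lambda_1(2)^{-1/2}(G^0_{11})^2 .
\end{split}
\end{equation}
Up to the pure numbers, the right-hand sides are the two expressions for $\lambda_{\rm h}$ in \cite{MS14}.

\medskip\noindent\emph{Hard-point gas.} Here nothing has to be assumed about the sound peaks.

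\begin{theorem}\label{thm2}
There is an absolute constant $b>0$ such that the hard-point gas, for all masses $m_0,m_1$ and all $\beta,P>0$, satisfies
\begin{equation}\label{main}
\Lambda_0^*(\tfrac53)\ \ge\ b\,c .
\end{equation}
Consequently, for $\frac53\le q\le2$,
\begin{equation}\label{mainmom}
\limsup_{t\to\infty}\ (ct)^{\frac23-q}\sum_j|j|^q\,|S_0(j,t)|\ \ge\ b .
\end{equation}
If $\Lambda_0^*(\frac53)$ is finite, then \eqref{bump} holds for $\alpha=0$, $\gamma=1$, $z=\frac32$ and some finite $\lambda$.
\end{theorem}

The bound \eqref{mainmom} follows from \eqref{main} because $W_0(y,t)\le y^{-q}\sum_j|j|^q|S_0(j,t)|$. A $\frac53$-L\'evy peak cut off at the sound fronts has finite $\Lambda_0^*(\frac53)$. So the index in \eqref{main} is optimal if the hydrodynamic prediction is right. The predicted $\lambda_{\rm h}$ is also a multiple of $c$ independent of the mass ratio.

\medskip\noindent\emph{Side peaks.} The L\'evy law cannot remain accurate up to the sound front.

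\begin{corollary}
For the hard-point gas there is no constant $B$ such that $|S_0(j,t)|\le Bt|j|^{-8/3}$ for all $j\neq0$, $t\ge1$.
\end{corollary}

Indeed, such a bound makes $\Lambda_0^*(\frac53)$ finite. Then by \eqref{bump}, at arbitrarily large times $|S_0|$ is at least of order $t^{-4/3}$ somewhere near $j=ct$. This exceeds the assumed bound by a factor $t^{1/3}$.

\medskip\noindent\emph{Arbitrary parameters.} The fixed point of $z\mapsto1+1/z$ gives an unconditional statement for all three models, including the square well at zero pressure.

\begin{corollary}
Let $z_*=\frac12(1+\sqrt5)$. For each model and all masses, temperatures, and pressures,
\begin{equation}
\max\{\Lambda_0(z_*),\Lambda_1(z_*)\}^{z_*}\ \ge\ b_{z_*}(G^0_{11})^2c^{z_*-2}>0 .
\end{equation}
\end{corollary}

If the maximum is finite, let $\lambda$ decrease to it in \eqref{amp}.

\medskip\noindent\emph{Slow convergence of the sound peaks.} Fix any $\lambda_{\rm s}>0$, put $\xi_j=(\lambda_{\rm s}t)^{-2/3}(j-ct)$, and consider a weighted version of the $L^1$-distance used in \cite{MS14},
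\begin{equation}
D_q(t)=\sum_j(1+|\xi_j|)^q\,\big|S_1(j,t)-(\lambda_{\rm s}t)^{-2/3}f_{\rm KPZ}(\xi_j)\big| .
\end{equation}
Of the scaling function $f_{\rm KPZ}$ we use only that it is bounded and decays faster than any power.

\begin{corollary}
If $G^1_{-1-1}\neq0$, then $\limsup_{t\to\infty}t^{1/9}D_{5/3}(t)>0$. If $G^1_{00}\ne0$ and $\Lambda_0(\frac53)<\infty$, then $\limsup_{t\to\infty}t^{1/15}D_{8/5}(t)>0$.
\end{corollary}

The first statement covers the hard-point gas. For the shoulder potential at the parameters of \cite{MS14}, the tabulated couplings are $G^1_{-1-1}\simeq-0.31$ and $G^1_{00}\simeq0.20$.

\begin{proof}
Take $(\gamma,z,q)=(-1,\frac32,\frac53)$, respectively $(0,\frac53,\frac85)$, so that $q=z'$. Suppose $D_q(t)=o(t^{1-2q/3})$. Then $S_1$ is the sum of the KPZ profile, with second moment $O(t^{4/3})$, and a remainder with absolute $q$-th moment $o(t)$. As $q\le\frac53$, this gives $\Lambda_1^*(q)<\infty$. Since $D_q$ is bounded and $q\ge\frac32$, \eqref{mom} gives $\Lambda_{-1}(\frac32)=\Lambda_1(\frac32)<\infty$. In both cases, therefore, \eqref{bump} holds with $\alpha=1$. But the decomposition of $S_1$ makes its left side $o(t^{1-q})=o(t^{-1/z})$, a contradiction.
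\end{proof}

\section{Wave packets}

We follow a single packet of mode $\gamma$, of length $L$, and record the current of mode $\alpha$ in a window moving with it. At equal times the two are correlated through $G$. As long as the packet survives, the current cannot average out, and this shows up in $S_\alpha$.

Fix a smooth $f$ supported in $(0,1)$ with $\int f^2=1$. Constants $C$ depend only on $z$ and $f$. Constants $B$ may depend on the model and the hypotheses, but not on the scales $L,s,T,\delta$ below. Throughout $L$ is large.

Let $x$ be uniform on $[0,2)$ and independent of the particles, and include it in the average. For a test function $w$ set
\begin{equation}
\phi_\alpha[w,t]=\sum_jw(j-x-c_\gamma t)\,\phi_\alpha(j,t).
\end{equation}
Because of the random offset these processes are jointly stationary in $t$, and
\begin{equation}\label{cov}
\langle\phi_\alpha[w,t]\,\phi_\alpha[\tilde w,0]\rangle=\sum_jS_\alpha(j,t)\int w(y+j-c_\gamma t)\,\tilde w(y)\,dy .
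\end{equation}
Write $h_L(y)=L^{-1/2}h(y/L)$. For $h=f$ or $h=(f^2)'$ define
\begin{equation}
\begin{gathered}
\Phi_n=\phi_\gamma[f_L,n],\qquad Z_n=L\big(\phi_\alpha[h_L(\cdot+d),n+1]-\phi_\alpha[h_L,n]\big),\\
\Sigma_s=Z_0+\dots+Z_{s-1} .
\end{gathered}
\end{equation}
Thus $\Phi$ is the packet. The increment $Z$ would vanish if mode $\alpha$ were transported rigidly with velocity $c_\alpha$.

\paragraph{Static coupling.}

\begin{lemma}\label{static}
One has $\sum_jS_\alpha(j,t)=1$ and $\sum_j(j-c_\alpha t)S_\alpha(j,t)=0$. As $L\to\infty$,
\begin{equation}\label{st}
L^{1/2}\langle Z_0\cos\Phi_0\rangle\ \longrightarrow\ -\mathrm e^{-1/2}\,G^\alpha_{\gamma\gamma}\int h'f^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $J(j)$ be the centered current of $\phi_\alpha$ during $[0,1]$, so that $\phi_\alpha(j,1)-\phi_\alpha(j,0)=J(j)-J(j+1)$. Put $\hat J(j)=J(j)-c_\alpha\phi_\alpha(j,0)$. For the moment allow $\gamma=\alpha$.

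Tilting each site by $\exp[\theta\varphi_\gamma(i)]$, with $\theta$ small and real, gives another Gibbs measure. In it $\phi_{\gamma'}$ has mean $\theta\delta_{\gamma\gamma'}+O(\theta^2)$. By Lemma \ref{local}(b) and \eqref{euler}, $\hat J(j)$ has mean $G^\alpha_{\gamma\gamma}\theta^2+O(\theta^3)$.

Let $\hat J_M$ be the approximant of $\hat J(j)$ with $M=\lfloor L^{1/10}\rfloor$. Let $U$ be the sum of $\varphi_\gamma$ over the interval of sites on which it depends. Since $\langle\mathrm e^{\theta U}\rangle=1+O(M\theta^2)$, for real $|\theta|\le BL^{-1/2}$ we obtain
\begin{equation}\label{tilt}
\langle\hat J_M\,\mathrm e^{\theta U}\rangle=G^\alpha_{\gamma\gamma}\theta^2+O\big((M/L)^{3/2}\big).
\end{equation}
On the complex disc of the same radius, the left side differs from its quadratic Taylor polynomial by $O((M/L)^{3/2})$. A quadratic polynomial on a disc is controlled by its values on a diameter. Hence \eqref{tilt} holds on the whole disc.

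The linear coefficient gives, as $L\to\infty$, that $\sum_i\langle\hat J(j)\varphi_\gamma(i,0)\rangle=0$. By the conservation law this remains true if the current is taken during $[t,t+1]$. For $\gamma=\alpha$, averaged over the parity of $j$, this sum is the increment of $\sum_j(j-c_\alpha t)S_\alpha(j,t)$ from $t$ to $t+1$. As $S_\alpha(\cdot,0)$ is even, the second sum rule follows. The first follows from conservation and the normalization of $R$.

Summation by parts and \eqref{clust} give
\begin{equation}\label{Z}
\Big\|Z_0-\sum_j(h')_L(j-x)\,\hat J(j)\Big\|\le B/L .
\end{equation}
The sites in $U$ contribute $f_L(j-x)U$ to $\Phi_0$, up to $O((M/L)^{3/2})$ in norm. The rest of $\Phi_0$ is independent of $\hat J_M$ and $U$, given $x$. By the central limit theorem it tends to a standard Gaussian, uniformly in $j$ and $x$. So \eqref{tilt} with $\theta=\mathrm if_L(j-x)$ yields
\[
\langle\hat J(j)\,\mathrm e^{\mathrm i\Phi_0}\,|\,x\rangle=-\mathrm e^{-1/2}G^\alpha_{\gamma\gamma}f_L(j-x)^2+o(1/L).
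\]
Inserting this in \eqref{Z} gives a Riemann sum for \eqref{st}.
\end{proof}

\paragraph{The current in a moving window.} From now on $\alpha\neq\gamma$, so $|d|\ge c$. With $y_j=j-c_\alpha t$ set
\begin{equation}
\eta(t)=\begin{cases}
\sum_j\min\{|y_j|/L,\,y_j^2/L^2\}\,|S_\alpha(j,t)|,&|d|t<4L,\\[3pt]
\sum_{|j-c_\gamma t|\le2L}|S_\alpha(j,t)|,&|d|t\ge4L.
\end{cases}
\end{equation}

\begin{lemma}\label{var}
For $s\ge1$,
\begin{equation}\label{V1}
\|\Sigma_s\|^2\le C\Big[L^2\big(\eta(0)+\eta(s)\big)+|d|\,(L+|d|s)\sum_{t=0}^s\eta(t)\Big].
\end{equation}
If $\Lambda^*_\alpha(z')<\lambda'<\infty$, then
\begin{gather}
\eta(t)\le C(\lambda't+B)(L+|d|t)^{-z'},\label{eta}\\
\|\Sigma_s\|^2\le C\lambda'|d|^{2-z'}s^{3-z'}+BsL^{2-z'} .\label{V2}
\end{gather}
\end{lemma}

\begin{proof}
Put $w=Lh_L$. Then $\Sigma_s=\sum_{n=0}^s\phi_\alpha[w_n,n]$, where
\[
w_0=-w,\qquad w_n=w(\cdot+d)-w\quad(0<n<s),\qquad w_s=w(\cdot+d).
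\]
Let $\rho_{nn'}(y)=\int w_n(y'+y)w_{n'}(y')\,dy'$. By \eqref{cov}, the covariance of the terms $n\ge n'$ is $\sum_jS_\alpha(j,t)\rho_{nn'}(y_j-dt)$, with $t=n-n'$. The sum $\sum_nw_n(\cdot-dn)$ telescopes to zero. Integrating its square gives
\[
\sum_{n,n'}\rho_{nn'}\big(-d(n-n')\big)=0 .
\]
We may therefore subtract $\rho_{nn'}(-dt)$ from each covariance.

Set $N_0=N_s=L$ and $N_n=|d|$ otherwise. The function $\rho_{nn'}$ is supported in $[-2L,2L]$, and its $k$-th derivative is at most $CN_nN_{n'}L^{-k}$ for $k\le2$. If $|d|t\ge4L$, the subtracted term is zero and the covariance is at most $CN_nN_{n'}\eta(t)$ in modulus. If $|d|t<4L$, the two sum rules turn the difference into
\[
\sum_jS_\alpha(j,t)\big[\rho_{nn'}(y_j-dt)-\rho_{nn'}(-dt)-y_j\rho_{nn'}'(-dt)\big],
\]
which obeys the same bound. Summing over $n,n'$ proves \eqref{V1}.

Since $W_\alpha(y,t)\le16W_\alpha(4y,t)$, the hypothesis gives $W_\alpha(y,t)\le C(\lambda't+B)y^{-z'}$ for all $t\ge0$ and $y\ge ct/4$. For $|d|t<4L$ one has $\eta(t)\le2\sum_{k\ge0}2^kW_\alpha(2^kL,t)$. For $|d|t\ge4L$ one has $\eta(t)\le W_\alpha(|d|t/2,t)$. As $z'>1$, \eqref{eta} follows. Finally, $1<z'<2$ implies
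\[
\sum_{t\le s}t(L+|d|t)^{-z'}\le Cs^2(L+|d|s)^{-z'},\qquad
\sum_{t\ge0}(L+|d|t)^{-z'}\le BL^{1-z'} .
\]
So \eqref{V1} is at most $C\lambda's(L+|d|s)^{2-z'}+BsL^{2-z'}$, which gives \eqref{V2}.
\end{proof}

\paragraph{Proof of Theorem \ref{thm1}.} Let $\rho$ be the autocorrelation of $f$. Then $0\le1-\rho(y)\le C\min\{1,y^2\}$. By \eqref{cov} and $\sum_jS_\gamma=1$,
\[
\|\Phi_s-\Phi_0\|^2\le C\big[W_\gamma(L,s)+W_\gamma(L,0)\big]\le C(\lambda s+B)L^{-z}.
\]
Hence
\begin{equation}\label{P}
\|\Phi_s-\Phi_0\|^2\le\begin{cases}BsL^{-z},&s\ge1,\\ C\lambda sL^{-z},&s\ge L.\end{cases}
\end{equation}
The hypothesis on mode $\gamma$ is used only through \eqref{P}.

Take $h=(f^2)'$, so that $\int h'f^2=-\int h^2\ne0$. Put $\psi(s)=s^{-1}\langle\Sigma_s\cos\Phi_0\rangle$. Stationarity gives
\begin{equation}
\psi(2s)-\psi(s)=\frac1{2s}\big\langle(\Sigma_{2s}-\Sigma_s)(\cos\Phi_0-\cos\Phi_s)\big\rangle .
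\end{equation}
The cosine is bounded and Lipschitz, so Cauchy--Schwarz reduces everything to two-point functions. For $T$ a power of $2$,
\begin{equation}\label{dyad}
|\psi(1)|\le\frac{\|\Sigma_T\|}T+\sum_{s=1,2,4,\dots,T/2}\frac{\|\Sigma_s\|\,\|\Phi_s-\Phi_0\|}{2s}.
\end{equation}

If $\Lambda^*_\alpha(z')=\infty$ there is nothing to prove, so assume it is finite. Choose $L=(\lambda T)^{1/z}$. Fix $0<\delta<1$ and take $T$ so large that $\delta T\ge L$ and $|d|\delta T\ge4L$. Suppose that
\begin{equation}\label{contra}
\eta(t)\le A(\lambda t)^{-1/z}\qquad\text{for all }t\in[\delta T,T].
\end{equation}

Consider first $s<\delta T$. By \eqref{V2} and \eqref{P}, the term in \eqref{dyad} is at most $B(s^{1-z'/2}+L^{1-z'/2})L^{-z/2}$. Since $z(z'-1)=1$, these terms add up to at most
\[
B\delta^{1-z'/2}L^{-1/2}+BL^{(1-z-1/z)/2}\log L .
\]
The second summand is $o(L^{-1/2})$, because $z+1/z>2$.

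Next let $\delta T\le s\le T$. In \eqref{V1} use \eqref{eta} for $t<\delta T$ and \eqref{contra} for $t\ge\delta T$. This gives
\[
\|\Sigma_s\|^2\le CAd^2\lambda^{-1/z}s^{3-z'}+Bs(\delta T)^{2-z'} .
\]
By \eqref{P}, each remaining term of \eqref{dyad}, including the one for $s=T$, is at most $C\|\Sigma_s\|(sT)^{-1/2}$. Since $T^{1-z'}=\lambda^{1/z}/L$, their sum is at most
\[
L^{-1/2}\big[C|d|A^{1/2}+B\delta^{1-z'/2}\log(2/\delta)\big].
\]

Comparing with \eqref{st}, we conclude that \eqref{contra} implies
\begin{equation}
|G|\le C|d|A^{1/2}+B\delta^{1-z'/2}\log(2/\delta)+o(1),\qquad T\to\infty .
\end{equation}
With this $C$ put $b_z=(2C)^{-2}$ and $A=b_z(G/d)^2$. Choose $\delta$ so that the middle term is below $|G|/4$. Then \eqref{contra} fails for every large power of two $T$. This is \eqref{bump}, with $K=\max\{2/\delta,\,2(\lambda/\delta)^{1/z}\}$. Since $|d|\ge c$, $W_\alpha(ct,t)$ is at least $1-o(1)$ times the left side of \eqref{bump}, and \eqref{amp} follows. \qed

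\paragraph{Hard-point gas.} Now $\alpha=0$, $\gamma=1$, $d=c$. In physical space the momentum current of this gas is twice its energy density. As a result, a sound packet can be damped faster than at the KPZ rate only by the heat current.

\begin{lemma}\label{virial}
For the hard-point gas and $h=f$,
\begin{equation}\label{vir}
\|\Phi_s-\Phi_0-L^{-1}\Sigma_s\|\le CcsL^{-3/2}+BL^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu_j=m_j/\bar m\in(0,2)$, $k_j=j-x-ct$, and $\chi(y)=\frac12\int_y^{y+2}f_L^2$. The values $\chi(k_j)$ add up to $\frac12$ on each sublattice. Hence $\sum_j\mu_j\chi(k_j)=1$ and $\sum_j\mu_j\chi'(k_j)=0$. Define
\[
u=\sum_i\mu_i\chi(k_i)\,(q_i/\ell-i),\qquad\zeta_j=q_j/\ell-j-u,\qquad X_j=k_j+\zeta_j .
\]
Thus $X_j$ is the position of particle $j$, in units of $\ell$, in a frame which follows the packet. The $X_j$ increase with $j$, they agree for colliding particles, and $\dot X_j=v_j/\ell-c-\dot u$.

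The increments $\zeta_{j+1}-\zeta_j=r_j/\ell-1$ are independent centered exponential variables, and $\zeta_j$ is a convex combination of their partial sums. So $\|\zeta_j\|_{L^p}\le C_p(L+|k_j|)^{1/2}$. The $\pi_j$ are independent Gaussians of variance $\mu_j/3$. Therefore
\begin{equation}\label{udot}
\dot u=c\sum_i\chi(k_i)\pi_i-c\sum_i\mu_i\chi'(k_i)\zeta_i,\qquad\|\dot u\|_{L^4}\le CcL^{-1/2}.
\end{equation}

Let $a_j$ be functions of $p_j$, of period $2$ in $j$, with $\|a_j\|_{L^4}\le C$, and put $\bar a=\frac12\langle a_0+a_1\rangle$. Appendix B shows that for $g=f$ and $g=f'$
\begin{equation}\label{conv}
\sum_jg_L(X_j)a_j=\bar aL^{1/2}\!\int\! g+\sum_jg_L(k_j)\big[a_j-\langle a_j\rangle-\bar a(r_j/\ell-1)\big]+E,
\end{equation}
with $\|E\|_{L^4}\le CL^{-1/2}$.

Consider the locally finite sum $\Psi=\sum_jf_L(X_j)(\mu_j+\pi_j)$. By momentum conservation it does not jump at collisions. Between collisions,
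\[
\dot\Psi=\frac cL\sum_j(f')_L(X_j)\big(\tfrac23\beta e_j-\mu_j\big)-\frac{\dot u}L\sum_j(f')_L(X_j)(\mu_j+\pi_j).
\]
Since $\int f'=0$, \eqref{udot} and \eqref{conv} bound the norm of the last term by $CcL^{-3/2}$. Apply \eqref{conv} to $\Psi$, where $\bar a=1$, and to the first term of $\dot\Psi$, where $\bar a=-\frac23$. By \eqref{hp},
\begin{align*}
\sqrt{\tfrac32}\,\Psi&=\mathrm{const}+\phi_1[f_L,t]-\phi_0[f_L,t]+O(L^{-1/2}),\\
\sqrt{\tfrac32}\,\dot\Psi&=c\,\phi_0[(f_L)',t]+O(cL^{-3/2}),
\end{align*}
in norm and with absolute constants. The replacement of $\varphi$ by $\phi$ costs less than the stated errors.

Integrate over $[0,s]$ and compare with
\[
L^{-1}\Sigma_s=\phi_0[f_L,s]-\phi_0[f_L,0]+\sum_{n=1}^s\phi_0[f_L(\cdot+c)-f_L,n].
\]
By Taylor's formula and \eqref{clust}, the $n$-th summand differs from $c\int_{n-1}^n\phi_0[(f_L)',t]\,dt$ by at most $BL^{-2}$ in norm. For large $L$ this is absorbed in the first term of \eqref{vir}.
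\end{proof}

\paragraph{Proof of Theorem \ref{thm2}.} We may assume $\Lambda_0^*(\frac53)<\lambda'<\infty$. By \eqref{clust} and stationarity, $\|\Phi_s-\Phi_0\|\le Bs/L$. Together with \eqref{vir} and \eqref{V2} this gives
\begin{align*}
\|\Phi_s-\Phi_0\|^2\le{}&C\lambda'c^{1/3}s^{4/3}L^{-2}+Cc^2s^2L^{-3}\\
&+BsL^{-5/3}+B\min\{s^2L^{-2},L^{-1}\}.
\end{align*}
For $cs\le L^{3/2}$ the first line is at most $C(\lambda'+c)sL^{-3/2}$. The second line is always at most $BsL^{-3/2}$, and it is $o(sL^{-3/2})$ uniformly for $s\ge L$. For $cs>L^{3/2}$ we use $\|\Phi_0\|\le C$.

Hence \eqref{P} holds with $z=\frac32$ and $\lambda=\lambda'+c$. The proof of Theorem \ref{thm1} now gives \eqref{bump} and \eqref{amp}, with $(G/d)^2=\frac16$ and an absolute constant. Let $\lambda'$ decrease to $\Lambda_0^*(\frac53)$. Then $\Lambda=\Lambda_0^*(\frac53)/c$ satisfies $\Lambda(1+\Lambda)^{2/3}\ge1/C$, which proves \eqref{main}. \qed

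\section{Conclusions}

For hard-point systems, one half of the mode-coupling rule for the heat peak follows from the equations of motion. For the hard-point gas it closes on itself. Long-lived sound carries heat to the sound front, while rapid damping of sound requires a large heat current. The two effects balance at the index $\frac53$.

The bounds concern $|S_\alpha|$ at distances proportional to $t$. They do not give the half-width of the heat peak or the value of $a_{\rm h}$ in \cite{MS14}. They imply a bound on the signed second moment only under a further condition such as $S_0\ge0$, which is what the simulations show. An upper bound would have to use non-integrability, since our proofs also cover equal masses.

Several ideas go back to earlier work. Testing a current against a quadratic function of the conserved fields is the method of Prosen \cite{Pr14} and Doyon \cite{Do22}. We use instead a Lipschitz function of a single packet. The dyadic summation \eqref{dyad}, which is that of Young's integral \cite{Yo36}, then replaces the three-point hypothesis. The recursion for the exponents and its golden-mean limit appear in mode-coupling form in \cite{LNG05,PSSS15}. A conditional golden-mean bound for a self-coupled mode is in \cite{Do22}. For the symmetric FPU chain, the recent simulations in \cite{LLP26} favor $z_{\rm sound}=\frac53$ and $z_{\rm heat}=\frac85$, a pair which also lies on the curve $z'=1+1/z$.

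Side peaks of weight $t^{-2/3}$ are familiar from L\'evy-walk models \cite{CDP05,ZDK15}. In \cite{MS14} the bumps were conjectured to be transient. Theorem \ref{thm2} allows them to vanish on the scale of the central peak, but they cannot merge into the L\'evy tail. The correction exponents $\frac19$ and $\frac1{15}$ were estimated by mode coupling in \cite{MS13}. Corollary 3 turns them into lower bounds in a weighted norm, in line with the slow drift observed in \cite{MS14}.

\appendix

\section{Infinite dynamics}

We prove Lemma \ref{local} by a cluster argument of the type introduced by Sinai \cite{Si72}.

On a finite ring we use the standard facts on billiard flows \cite{CFS82}, whose proof applies equally at a potential step. The flow is defined almost surely and preserves the Gibbs measure. For a function $F\ge0$ of the incoming state, the expected sum of $F$ over the collisions of bond $j$ in $[0,t]$ equals $t\nu_j(F)$. The flux measure $\nu_j$ is the Gibbs density with $r_j$ at a wall and incoming momenta, weighted by $|v_{j+1}-v_j|$.

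Fix $t$, and choose $\ell_0>0$ such that a stretch is farther than $\ell_0$ from all walls with probability at least $\frac12$. Call such a bond safe. Put $k=\lfloor M^{1/3}\rfloor$ and $\tau=\ell_0/2k$. A trajectory on a ring containing the window $[-M,M]$ is good if:
\begin{itemize}
\item all speeds in the window are at most $k$ up to time $t$;
\item at each time $n\tau\le t$, any $k$ consecutive bonds of the window include a safe one.
\end{itemize}
Speeds change only in collisions. The flux formula and stationarity therefore bound the probability of not being good by $B\mathrm e^{-k/B}$. This is uniform in the ring size and locally uniform in the Gibbs parameters.

On a good trajectory a safe bond does not collide during the next time step. The particles between two safe bonds then evolve autonomously. If two good trajectories agree initially on the window, their interval of agreement loses at most $k+1$ sites at each end per step. There are at most $Bk$ steps, so for large $M$ they agree on $[-M/2,M/2]$ up to time $t$.

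The transfer across a central bond in one step equals the change of momentum or energy of the at most $k$ particles up to the next safe bond. Thus $|\vec{\mathcal I}(0,t)|\le Bk^4\le M^2$ on a good trajectory.

Run the rings $[-M,M+1]$ from the same initial data. By Borel--Cantelli, their trajectories eventually coincide on each bounded region of space-time. The limit inherits stationarity. The current on the ring $[-M,M+1]$, cut off at $M^2$, equals $\vec{\mathcal I}(0,t)$ outside an event of probability at most $B\exp[-M^{1/3}/B]$. So $\vec{\mathcal I}(0,t)$ has all moments and (a) follows. Other sites are treated in the same way.

By Fatou's lemma the flux formula holds on $\mathbb Z$ as an upper bound. Conversely, let $F\ge0$ depend on the colliding pair and grow polynomially. If the pair moved freely, its first collision before time $t$ would contribute $t\nu_j(F)-O(t^2)$. That collision takes place unless a bond $j\pm1$ collides earlier, at a moment when $r_j$ is within $t|v_{j+1}-v_j|$ of a wall. By the upper bound for the bonds $j\pm1$, such events contribute $O(t^2)$. The expected sum is additive in $t$, so the flux formula holds with equality. The mean currents are therefore those on a ring, which are the Euler currents \cite[Section 2]{MS14}. This proves (b).

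\section{From positions to labels}

We prove \eqref{conv}. Let $\omega_j=(1+|k_j|/L)^{-2}$. Then
\begin{gather}
\|g_L(X_j)-g_L(k_j)\|_{L^4}\le CL^{-1}\omega_j,\label{B1}\\
\|g_L(X_j)-g_L(k_j)-(g_L)'(k_j)\zeta_j\|_{L^4}\le CL^{-3/2}\omega_j.\label{B2}
\end{gather}
For $|k_j|\le2L$ this is Taylor's formula. For $|k_j|>2L$ both expressions vanish unless $|\zeta_j|\ge|k_j|/2$, an event of probability at most $C|k_j|^{-8}$.

Split $a_j$ into $a_j-\langle a_j\rangle$, the alternating term $\langle a_j\rangle-\bar a$, and $\bar a$.

Given the stretches, the variables $a_j-\langle a_j\rangle$ are independent and centered. By \eqref{B1} and the fourth-moment bound for such sums, replacing $X_j$ by $k_j$ costs at most $C(\sum_jL^{-2}\omega_j^2)^{1/2}\le CL^{-1/2}$.

The $X_j$ are ordered, so $|\sum_j(-1)^jg_L(X_j)|$ is at most the total variation of $g_L$. This is $CL^{-1/2}$.

For the constant term, \eqref{B2} gives
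\[
\sum_jg_L(X_j)=\sum_jg_L(k_j)+\sum_j(g_L)'(k_j)\zeta_j+O(L^{-1/2}).
\]
The first sum on the right is $L^{1/2}\int g+O(L^{-1/2})$. In the second, replacing $(g_L)'(k_j)$ by $g_L(k_j)-g_L(k_{j-1})$ costs $O(L^{-1})$. Summation by parts turns it into $-\sum_jg_L(k_j)(r_j/\ell-1)$. The three contributions add up to \eqref{conv}.

\end{document}
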